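\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\E{\mathsf E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}

\title{The exact width of the product of octahedra in the $\ell_{2,1}$--metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B_{1,\infty}^{n,m}$ be the product of $m$ octahedra of dimension $n$. We
show that $d_k(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge m-k/n$ for all $m$ and
$k$, provided that $n$ exceeds an absolute constant or $n\le3$. This is an
equality whenever $n$ divides $k$. In particular, for such $n$ and even $m$ the
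half--dimensional width is exactly $m/2$. For arbitrary $n$ we find the order
of the width in the whole range $0\le k<mn$.
\end{abstract}

Let $N=mn$ and let $\Delta_1,\ldots,\Delta_m$ be consecutive blocks of $n$
coordinates of $\R^N$. We write $x(i)$ for a coordinate of a vector $x$,
$x[s]$ for its part in the block $\Delta_s$, and $|x|$ for its Euclidean norm.
The space $\ell_{p,q}^{n,m}$ is $\R^N$ with the norm
$$
\|x\|_{p,q}=\bigl\|(\|x[s]\|_p)_{s=1}^m\bigr\|_q,
$$
and $B_{p,q}^{n,m}$ is its unit ball. Thus $\|x\|_{2,1}=\sum_s|x[s]|$, and
$B_{1,\infty}^{n,m}=B_1^n\times\ldots\times B_1^n$, where $B_p^n$ is the unit
ball of $\ell_p^n$.

The Kolmogorov width of a set $M$ in a normed space $X$ is
$$
d_k(M,X)=\inf_{\dim Q\le k}\ \sup_{x\in M}\ \inf_{y\in Q}\|x-y\|_X,
$$
where $Q$ runs over linear subspaces. By $\dist(x,Q)$ we always mean the
distance in $\ell_{2,1}^{n,m}$. Clearly,
\begin{equation}\label{dual}
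\dist(x,Q)\ge\langle z,x\rangle\quad\mbox{if }z\perp Q,\ \|z\|_{2,\infty}\le1.
\end{equation}
The letters $c,C$ stand for positive absolute constants that may change from
line to line.

Two classical exact formulas (see~\cite[Ch.~VI]{Pin}) are
\begin{equation}\label{classic}
d_k(B_\infty^m,\ell_1^m)=m-k,\qquad d_k(B_1^n,\ell_2^n)=\sqrt{1-k/n}.
\end{equation}
The first is due to A.~Pietsch and M.I.~Stesin, the second to
A.N.~Kolmogorov, A.A.~Petrov, Yu.M.~Smirnov and S.B.~Stechkin. They are the
cases $n=1$ and $m=1$ of the width $d_k(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})$.
The general problem comes from the work of E.M.~Galeev~\cite{Gal90} on
H\"older--Nikolskii classes, where the norms $\ell_{2,q}^{n,m}$ with $q>1$ were
treated. For $q=1$ and $k=N/2$, A.D.~Izaak~\cite{Iz94} found the order up to a
logarithmic factor. Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR17} removed this
factor:
\begin{equation}\label{old}
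d_{\lfloor N/2\rfloor}(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge cm.
\end{equation}
In~\cite{MR25} they noted that the same argument gives the lower bound
$c(\eps)m$ for $k\le(1-\eps)N$, with an unspecified $c(\eps)>0$, and used it
to describe all rigid balls in mixed norms. As far as we know, these are the
best estimates to date.

Our main result gives the sharp constant for every $\eps$.

\begin{theorem}\label{exact}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$
or $n\le3$, then for all $m\in\mathbb N$ and $0\le k<mn$
$$
d_k(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})\ge m-\frac kn.
$$
If in addition $n$ divides $k$, then equality holds, and the span of any $k/n$
blocks is an optimal subspace.
\end{theorem}

A much shorter argument gives the order of the width with no restrictions.
From now on $V:=m-k/n$.

\begin{theorem}\label{order}
For all $m,n\in\mathbb N$ and $0\le k<mn$
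$$
\max\{V/4,\sqrt V\}\le d_k(B_{1,\infty}^{n,m},\ell_{2,1}^{n,m})
\le\lfloor V\rfloor+\sqrt{V-\lfloor V\rfloor}\le V+1/4.
$$
So the width is of order $V+\sqrt V$, and it equals $\sqrt V$ when $V\le1$.
\end{theorem}

Let us list some consequences. In~\eqref{old} one can take $c=1/4$ for all
$n$. For $n$ as in Theorem~\ref{exact} one can take $c=1/2$, which is best
possible, and every width is determined up to an additive error $1/4$. For the
same $n$ we have
$$
d_k(B_{p_1,p_2}^{n,m},\ell_{q_1,q_2}^{n,m})\ge\Bigl(1-\frac kN\Bigr)m^{1/q_2-1/p_2},
\qquad p_1\le q_1\le2,\quad p_2\ge q_2,
$$
since $B_{p_1,p_2}^{n,m}\supset m^{-1/p_2}B_{1,\infty}^{n,m}$ and
$\|x\|_{q_1,q_2}\ge m^{1/q_2-1}\|x\|_{2,1}$. For the remaining $n$ this holds
with an extra factor $1/4$. For $n$ as in Theorem~\ref{exact} we also get the
exact values
$$
d_k(B_{p,\infty}^{n,m},\ell_{q,1}^{n,m})=m-k/n,\qquad 1\le p\le q\le2,\quad n\mid k.
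$$

It is natural to conjecture that the width always equals
$\lfloor V\rfloor+\sqrt{V-\lfloor V\rfloor}$. We do not prove this in full.
Theorem~\ref{exact} leaves out the block sizes $4\le n<n_0$ (our $n_0$ is very
large), and it does not give the exact value for non-integer $V>1$.

The proof for large $n$ goes as follows. We choose a vector $\xi_t$ in each
octahedron and project it onto $Q^\perp$ in a weighted Euclidean norm. The
projection gains something in the block $t$, but it also puts a load on all
blocks. Weights are chosen so that the gain pays for the load (Lemmas~\ref{scalar}
and~\ref{fixed}). A rounding argument keeps the load of every block under
control (Lemma~\ref{round}). Finally, the interaction between different
$\xi_t$ is shown to be negligible (Lemmas~\ref{expo} and~\ref{beta}). We state
the lemmas now and prove them at the end of the paper.

Let $\gamma>0$. For $p\in[0,1]$, $I\ge0$ and $u>0$ put
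$$
T=(1+\gamma)(I+1/4),\qquad \varphi(J)=\min\{up,\sqrt{1-u^2J}\}.
$$
We call $u$ \emph{admissible} for $(p,I)$ if $(1+\gamma)u^2T\le1$ and
\begin{equation}\label{adm}
\Bigl(1-\frac IT\Bigr)\varphi(0)+\frac IT\,\varphi(T)\ge
p+\frac34p(1-p)-\Bigl(\frac34-\gamma\Bigr)I.
\end{equation}
An admissible $u$ satisfies $u\le2$ and $up\ge p-I$.

\begin{lemma}\label{scalar}
There is an absolute constant $\gamma\in(0,1/20)$ such that every pair $(p,I)$
has an admissible $u\ge(2I+2)^{-1/2}$.
\end{lemma}

We fix this $\gamma$. Given a subspace $Q$ and $u\in(0,2]^m$, let $U$ be the
operator that multiplies the $s$-th block by $u_s$, and let $P$ be the
orthogonal projection onto $(UQ)^\perp$.

\begin{lemma}\label{fixed}
Let $\dim Q=k$. There exist $u\in(0,2]^m$, numbers $p_t\in[0,1]$ and symmetric
random vectors $\xi_t$ with finitely many values in $B_1^N$, $t=1,\ldots,m$,
such that $\xi_t$ is supported in $\Delta_t$ and, with
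$$
j_t:=p_t(1-p_t),\qquad\Sigma:=\sum_tj_t,
$$
the following holds:
\begin{itemize}
\item[(i)] $\sum_tp_t+\gamma\Sigma/2=V$, and
  $\E\langle y,\xi_t\rangle^2\le\frac2{\gamma n}|y|^2$ for all $y$;
\item[(ii)] $|P\xi_t|^2=p_t$, and the numbers
  $a_s(\xi_t):=|(P\xi_t)[s]|^2-p_t^2\delta_{st}$, $s=1,\ldots,m$, are
  nonnegative with sum $j_t$;
\item[(iii)] each $u_s$ is admissible for $(p_s,I_s)$, where
  $I_s:=\sum_t\E a_s(\xi_t)$.
\end{itemize}
\end{lemma}

Projecting onto $Q^\perp$ and computing a trace is the basis of
E.D.~Gluskin's method, see~\cite{MR25a}. The self-consistent choice of weights
is in the spirit of the change of density of D.R.~Lewis~\cite{Lew}.

\begin{lemma}\label{round}
Let $\mathcal L_1,\ldots,\mathcal L_m$ be disjoint nonempty finite sets.
Suppose that each element $l$ has a cost $c_l\in\R$ and loads $a_{l,s}\ge0$
with $\sum_sa_{l,s}\le1/4$. Then one can choose $l_t\in\mathcal L_t$ so that
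$$
\sum_tc_{l_t}\le\sum_t\frac1{|\mathcal L_t|}\sum_{l\in\mathcal L_t}c_l,\qquad
\sum_ta_{l_t,s}\le\frac14+\sum_t\frac1{|\mathcal L_t|}\sum_{l\in\mathcal L_t}a_{l,s}
\quad\mbox{for all }s.
$$
\end{lemma}

This is a known variant of the theorem of J.~Beck and T.~Fiala~\cite{BF},
see~\cite{Karp}. We include its proof for completeness.

For vectors $x_1,\ldots,x_m$ and a symmetric matrix $B$ write
$O(B)=\sum_{s\ne t}\langle Bx_s,x_t\rangle$.

\begin{lemma}\label{expo}
For each $\lambda\ge1$ there is $\beta(\lambda)>0$ with the following
property. Let $x_t$ be independent symmetric random vectors supported in
$\Delta_t$, with $|x_t|\le2$ and
$\E\langle y,x_t\rangle^2\le\beta(\lambda)|y|^2$ for all $y$. Then for every
symmetric $B$ of operator norm at most $\lambda$
$$
\E\exp\Bigl(\lambda O(B)-\sum_t|Bx_t|^2\Bigr)\le1.
$$
\end{lemma}

The proof uses decoupling, as in~\cite{RV}. We shall need such a bound for a
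large family of matrices at once. To get it we use the PAC-Bayesian method
(see~\cite{Ol} and the references there), which rests on the standard
inequality
\begin{equation}\label{dv}
\int f\,d\pi\le\KL(\pi\|\pi^0)+\log\int e^f\,d\pi^0,\qquad
\KL(\pi\|\pi^0):=\int\log\frac{d\pi}{d\pi^0}\,d\pi,
\end{equation}
for probability measures $\pi\ll\pi^0$ and bounded $f$. We apply it to the
following measures.

\begin{lemma}\label{beta}
Let $K\ge3$ be an integer. There are probability measures $\pi_\omega$ on
$(0,K]$, $\omega\ge2/K$, such that
$$
\int\nu\,d\pi_\omega=\frac1\omega,\qquad
\int\nu^2\,d\pi_\omega\le\frac{K+1}{K\omega^2},\qquad
\int\frac{d\pi_\omega}\nu\le\frac{K\omega}{K-1},
$$
and $\KL(\pi_\omega\|\pi_{\omega'})\le4K(\omega-\omega')^2/(\omega\omega')$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{order}]
For the upper bound write $N-k=an+b$, $0\le b<n$. Leave $a$ blocks without
approximation, use~\eqref{classic} with codimension $b$ in one more block, and
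include the other blocks in $Q$. The error is at most $a+\sqrt{b/n}$.

Now let $\dim Q=k$. Take independent $x_t$, uniformly distributed on the
vectors $\pm e_i$, $i\in\Delta_t$, and put $x=\sum_tx_t$. The mean squared
Euclidean distance from $x$ to $Q$ is $V$. Since $\|\cdot\|_{2,1}\ge|\cdot|$,
the width is at least $\sqrt V$.

To get $V/4$ we build a dual vector step by step and, as in~\cite{MR17}, stop
changing the blocks that have become large. Let $z_0=0$ and
$$
S_t=\{s\colon|z_t[s]|>1\},\qquad z_{t+1}=z_t+P_tx_{t+1},
$$
where $P_t$ is the orthogonal projection onto
$\{z\perp Q\colon z[s]=0\ \forall s\in S_t\}$. The sets $S_t$ increase, the
projections $P_t$ decrease, and $\|z_m\|_{2,\infty}\le2$. By independence and
symmetry,
$$
A:=\E\langle z_m,x\rangle=\E|z_m|^2
=\frac1n\,\E\sum_t\sum_{i\in\Delta_t}(P_{t-1})_{ii}
\ge\frac1n\,\E\tr P_m\ge V-\E|S_m|.
$$
As $|S_m|\le|z_m|^2$, we obtain $A\ge V/2$. By~\eqref{dual},
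$\E\dist(x,Q)\ge V/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The span of $k/n$ blocks gives the error $V$, so only the lower bound needs a
proof. Fix $Q$ with $\dim Q=k$.

Suppose first that $n\le3$. The $k$-skeleton of the polytope
$B_{1,\infty}^{n,m}$ is $(k-1)$-connected, and $x\mapsto-x$ acts on it freely.
By the Borsuk--Ulam theorem, every odd continuous map from it to $\R^k$ has a
zero~\cite[Section~5.3]{Mat}. Hence the skeleton contains a point $x$ for
which the vector $z(i)=\sqrt{|x(i)|}\sign x(i)$ is orthogonal to $Q$. Note
that $\|z\|_{2,\infty}\le1$. The point $x$ lies in a product of faces of
octahedra with codimensions $t_s$, $\sum_st_s\ge N-k$. If $t_s\ge1$, the face
is a simplex with $n-t_s+1$ vertices, so
$$
\|z[s]\|_\infty\ge(n-t_s+1)^{-1/2}\ge t_s/n,
$$
where the last inequality uses $n\le3$. Thus $\|z\|_{\infty,1}\ge V$, and
\eqref{dual} finishes this case.

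Let now $n$ be large. We use absolute constants $\eps\in(0,1/2)$, $K\ge64$
(an integer), $D\ge8/\gamma$ and $\lambda\ge K$, to be chosen at the end. The
constants $c,C$ do not depend on them. We define $n_0$ by the requirement
$8/(\gamma n_0)\le\beta(\lambda)$.

Apply Lemma~\ref{fixed}, and let $T_s,\varphi_s$ correspond to
$(p_s,I_s,u_s)$. The function $\varphi_s$ is concave and nonincreasing on
$[0,T_s]$. Put $\kappa_s=(\varphi_s(0)-\varphi_s(T_s))/T_s\ge0$. Since
$\sum_sI_s=\Sigma$, summing~\eqref{adm} gives
\begin{equation}\label{gain}
\sum_s(\varphi_s(0)-\kappa_sI_s)\ge\sum_sp_s+\gamma\Sigma=V+\gamma\Sigma/2.
\end{equation}
The surplus $\gamma\Sigma/2$ will pay for all errors below. For this reason
they have to be estimated in terms of $\Sigma$, and not of $m$.

\medskip
\emph{Step 1: the choice of a point.}
For each $t$ take $D_t=\max\{1,\lceil Dj_t\rceil\}$ copies $\xi_l$,
$l\in\mathcal L_t$, of the vector $\xi_t$, all of them jointly independent.
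Note that $\log D_t\le D_t-1\le Dj_t$. For $l\in\mathcal L_t$ put
$b_{l,s}=a_s(\xi_l)/D_t$. Then $\sum_sb_{l,s}=j_t/D_t\le1/D$ and
$\sum_l\E b_{l,s}=I_s$.

Following the alteration by sorting from~\cite{CQT}, call $l$ \emph{spoiled}
if for some $s$
\begin{equation}\label{spoil}
\sum_{l'\colon b_{l',s}\le b_{l,s}}b_{l',s}>I_s+\gamma(I_s+1/4).
\end{equation}
Fix $s$ and condition on $\xi_l$, so that $b:=b_{l,s}\le\gamma/8$ is fixed.
The terms with $l'\ne l$ are independent variables in $[0,b]$. Their sum has
mean at most $I_s$ and fourth central moment at most $3b^2I_s^2+b^3I_s$.
For~\eqref{spoil} to hold, it must exceed its mean by $\gamma(I_s+1/4)/2$.
This has probability at most $Cb^2$. Summing over $s$, we get
$$
\mathsf P(l\mbox{ is spoiled})\le C(j_t/D_t)^2\le Cj_t/D,\qquad l\in\mathcal L_t.
$$
On the other hand, for every $s$ the sum of $b_{l,s}$ over unspoiled $l$ is at
most $I_s+\gamma(I_s+1/4)$: consider the unspoiled $l$ with the largest
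$b_{l,s}$.

Apply Lemma~\ref{round} with
$$
a_{l,s}=a_s(\xi_l),\quad c_l=\sum_s\kappa_sa_{l,s}\quad\mbox{($l$ unspoiled)};
\qquad a_{l,s}=0,\quad c_l=2\quad\mbox{($l$ spoiled)}.
$$
We obtain elements $l_t$. Call the block $t$ spoiled if $l_t$ is spoiled, let
$Z$ be the number of such blocks, and put $J_s=\sum_ta_{l_t,s}$. Then
$$
J_s\le T_s,\qquad\sum_sJ_s\le\Sigma,\qquad
\E\Bigl(\sum_s\kappa_sJ_s+2Z\Bigr)\le\sum_s\kappa_sI_s+C\Sigma/D.
$$
By concavity $\varphi_s(J_s)\ge\varphi_s(0)-\kappa_sJ_s$, so~\eqref{gain} yields
\begin{equation}\label{step1}
\E\Bigl(\sum_s\varphi_s(J_s)-2Z\Bigr)\ge V+(\gamma/2-C/D)\Sigma.
\end{equation}

The point $\xi=\sum_t\xi_{l_t}$ belongs to $B_{1,\infty}^{n,m}$. We shall prove
that $F:=\dist(\xi,Q)$ satisfies $\E F\ge V$. Choose $\rho\in\xi+Q$ with
$\|\rho\|_{2,1}=F$ and put
$$
w_s=|\rho[s]|,\qquad x_t=u_t\xi_{l_t},\qquad x=\sum_tx_t=U\xi.
$$

\emph{Step 2: passing to quadratic forms.}
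For $\nu\in(0,K]^m$ define a symmetric matrix $M_\nu$ by
$$
\langle M_\nu y,y\rangle=\min_{y'\in y+UQ}\sum_s\nu_s|y'[s]|^2.
$$
Let $W_\nu$ multiply the $s$-th block by $\nu_s$. As quadratic forms,
$0\le M_\nu\le W_\nu\le K$ and $M_\nu\le KP$. Moreover,
\begin{equation}\label{test}
\langle M_\nu y,y\rangle\ge2\langle z,y\rangle-\sum_s|z[s]|^2/\nu_s
\qquad\mbox{if }z\perp UQ,
\end{equation}
because $\langle z,y\rangle=\langle z,y'\rangle$ for $y'\in y+UQ$.

Call a block \emph{heavy} if $p_s\ge1/2$ and \emph{light} otherwise. Put
$w^0_s=1$ for heavy blocks, $w_s^0=0$ for light ones, and
$$
r_s=|w_s-w_s^0|,\qquad h_s=\min\{r_s^2,r_s\},\qquad H=\sum_sh_s,
$$
$$
\omega_s=\max\{u_s^2w_s,2/K\},\qquad\omega^0_s=\max\{u_s^2w^0_s,2/K\}.
$$
We have $w_s\le2+h_s$ and $u_s^2J_s\le1$, whence
\begin{equation}\label{oj}
\sum_s\omega_sJ_s\le C(\Sigma+H).
\end{equation}
Consider the product measures $\pi=\prod_s\pi_{\omega_s}$ and
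$\pi^0=\prod_s\pi_{\omega_s^0}$ from Lemma~\ref{beta}. The measure $\pi^0$ is
not random. Since $|\omega_s-\omega_s^0|\le4r_s$ and
$\omega_s,\omega_s^0\ge2/K$, we have
$(\omega_s-\omega_s^0)^2/(\omega_s\omega_s^0)\le4K^2h_s$. Therefore
\begin{equation}\label{kl}
\KL(\pi\|\pi^0)\le16K^3H.
\end{equation}
As $U\rho\in x+UQ$, we also have
\begin{equation}\label{quad}
F=\sum_sw_s\ge\sum_s\frac{u_s^2w_s^2}{\omega_s}
\ge\int\langle M_\nu x,x\rangle\,d\pi
=\sum_t\int\langle M_\nu x_t,x_t\rangle\,d\pi+\int O(M_\nu)\,d\pi.
\end{equation}

\emph{Step 3: the off-diagonal terms.}
Let $W'_\nu$ equal $W_\nu$ on heavy blocks and $0$ on light ones, and put
$B_\nu=W'_\nu-M_\nu$. Then $\|B_\nu\|\le K\le\lambda$ and
$O(B_\nu)=-O(M_\nu)$. Define
$$
R=\frac1\lambda\log\sum\int\exp\Bigl(\lambda O(B_\nu)-\sum_t|B_\nu x_t|^2\Bigr)\,d\pi^0,
$$
where the outer sum is over all $\prod_tD_t$ possible choices of
$(l_1,\ldots,l_m)$, each with its own vectors $x_t=u_t\xi_{l_t}$.
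Lemma~\ref{expo} applies to every fixed choice and every $\nu$, by
Lemma~\ref{fixed}(i) and the definition of $n_0$. By Jensen's inequality,
\begin{equation}\label{er}
\E R\le\frac1\lambda\sum_t\log D_t\le D\Sigma/\lambda.
\end{equation}

We return to the choice made in Step 1 and estimate $|B_\nu x_t|^2$. For a
spoiled block it is at most $4K^2$. For a light block
$$
|B_\nu x_t|^2\le K\langle M_\nu x_t,x_t\rangle\le4K^2p_t\le8K^2j_t.
$$
For a heavy unspoiled block, \eqref{test} with $y=\xi_{l_t}$ and
$z=\nu_tP\xi_{l_t}$ gives
$$
\langle(W_\nu-M_\nu)\xi_{l_t},\xi_{l_t}\rangle
\le\nu_t(1-p_t)^2+\nu_t^2\sum_sa_{l_t,s}/\nu_s.
$$
Here $(1-p_t)^2\le j_t$ and $0\le W_\nu-M_\nu\le K$, so
$$
|B_\nu x_t|^2\le4K^2j_t+4K^3\sum_sa_{l_t,s}/\nu_s.
$$
Summing, integrating and using~\eqref{oj}, we find that
$\int\sum_t|B_\nu x_t|^2\,d\pi\le CK^3(\Sigma+H+Z)$. Together
with~\eqref{dv} and~\eqref{kl} this implies
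\begin{equation}\label{off}
\int O(M_\nu)\,d\pi\ge-\frac{CK^3}\lambda(\Sigma+H+Z)-R.
\end{equation}

\emph{Step 4: the diagonal terms.}
Let $\theta\in[1,2]$ and $v_t=\theta_tu_tp_t$, where $0\le\theta_t\le\theta$
and $\theta_t=0$ for spoiled blocks. Apply~\eqref{test} with $y=x_t$ and
$z=\theta_t\omega_t\nu_tP\xi_{l_t}$, and integrate. By Lemmas~\ref{fixed}(ii)
and~\ref{beta},
$$
\int\langle M_\nu x_t,x_t\rangle\,d\pi\ge2v_t-\theta_t^2\omega_tp_t^2
-\frac{K+1}{K-1}\,\theta^2\sum_s\omega_sa_{l_t,s}.
$$
Sum this over $t$. By~\eqref{oj}, dropping the factor $(K+1)/(K-1)$ costs at
most $C(\Sigma+H)/K$.

Replacing every $\omega_s$ by $u_s^2w_s$ has the same cost. Indeed, these
numbers differ only when $u_s^2w_s<2/K$, and then by at most $2/K$. So it is
enough to check that $p_s^2\le j_s+4I_s+4h_s$ for such $s$. This is clear if
the block is light or $I_s\ge1/4$. Otherwise $u_s\ge p_s-I_s\ge1/4$, hence
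$w_s<32/K\le1/2$ and $h_s\ge1/4$.

Now add $F=\sum_sw_s$ to~\eqref{quad} and use~\eqref{off}. With
$\eta=C/K+CK^3/\lambda$ we arrive at
\begin{equation}\label{main}
2F\ge\sum_sG_s-\eta(\Sigma+H+Z)-R,\qquad
G_s:=2v_s+w_s(1-v_s^2-\theta^2u_s^2J_s).
\end{equation}
This holds for any $v_s\in[0,\theta u_sp_s]$ that vanish on spoiled blocks.

\medskip
\emph{Step 5: two choices of $v_s$.}
First take $\theta=1$ and $v_s=\varphi_s(J_s)$ for unspoiled blocks. The
coefficient of $w_s$ in $G_s$ is nonnegative for all $s$, so
\begin{equation}\label{first}
\sum_sG_s\ge2\sum_s\varphi_s(J_s)-2Z.
\end{equation}

The second choice serves to absorb $H$. Take $\theta=1+\gamma/4$. Then
$\theta^2u_s^2J_s\le\theta^2/(1+\gamma)\le1-c$. Let $\zeta_s$ be the sum
$j_s+I_s+J_s$, increased by $1$ if the block is spoiled. We claim that for a
suitable $v_s$
\begin{equation}\label{claim}
G_s\ge2p_s+ch_s-C\zeta_s.
\end{equation}
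The value $v_s=0$ gives $G_s\ge cw_s$. This suffices for light blocks, where
$w_s\ge h_s$ and $p_s\le2j_s$. Since $w_s\ge h_s-1$, it also suffices when
$\zeta_s$ exceeds any fixed positive absolute constant.

It remains to consider a heavy block with sufficiently small $\zeta_s$. It is
unspoiled, and with $\sigma=\gamma/8$ we have
$\theta u_sp_s\ge\theta(1-2j_s-I_s)\ge1+\sigma$. So we may take
$v_s=1+\sigma\min\{r_s,1\}\sign(1-w_s)$. Using $w_s\le1+r_s$, we get
$$
2v_s+w_s(1-v_s^2)=2+2\sigma h_s-\sigma^2w_s\min\{r_s,1\}^2\ge2+\sigma h_s,
$$
while $w_s\theta^2u_s^2J_s\le8(2+h_s)J_s\le16J_s+\sigma h_s/2$. This
proves~\eqref{claim}. As $\sum_sp_s\ge V-\Sigma$, the second choice gives
\begin{equation}\label{second}
\sum_sG_s\ge2V+cH-C(\Sigma+Z).
\end{equation}

Substitute~\eqref{first} and~\eqref{second} in~\eqref{main} and average the two
inequalities with weights $1-\eps$ and $\eps$. If $\eta\le c\eps$ and
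$C\eps+\eta\le1$, we obtain
$$
2F\ge2(1-\eps)\Bigl(\sum_s\varphi_s(J_s)-2Z\Bigr)+2\eps V-(C\eps+\eta)\Sigma-R.
$$
By~\eqref{step1} and~\eqref{er},
$$
2\,\E F\ge2V+\bigl((1-\eps)\gamma-C/D-C\eps-\eta-D/\lambda\bigr)\Sigma.
$$
Choose $\eps$ small, then $K$ and $D$ large, and finally $\lambda$ large. Then
the conditions on $\eta$ hold and the coefficient of $\Sigma$ is positive.
Hence $\E F\ge V$, and some $\xi\in B_{1,\infty}^{n,m}$ has
$\dist(\xi,Q)\ge V$.
\end{proof}

We turn to the lemmas.

\begin{proof}[Proof of Lemma~\ref{scalar}]
Put $u_0=(7-3p)/4$ and $g(p)=u_0p=p+\frac34p(1-p)\le1$. Split $[0,1]$ into four
intervals and define $T_0$ on each of them by the table below. In each case
$u_0^2T_0\le0.98$, and the function
$$
f(p)=\min\Bigl\{\sqrt{1-u_0^2T_0},\ \frac p{\sqrt{p^2+T_0}}-\frac3{16}\Bigr\}+\frac34T_0
$$
is concave on the interval. Direct evaluation at the endpoints gives:
\begin{center}
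\begin{tabular}{c|c|c|c}
interval&$T_0$&$f-g$ at the left end&$f-g$ at the right end\\\hline
$[0,0.4]$&$0.32$&$>0.052$&$>0.049$\\
$[0.4,0.6]$&$0.40$&$>0.067$&$>0.020$\\
$[0.6,0.8]$&$0.48$&$>0.014$&$>0.008$\\
$[0.8,1]$&$0.54$&$>0.019$&$>0.023$
\end{tabular}
\end{center}
The function $g$ exceeds its chord by at most $0.03$ on the first interval and
by at most $0.0075$ on the others. So $f>g$ on each closed interval. Write
$\kappa=3/4-\gamma$ and $I_0=T_0/(1+\gamma)-1/4$. By uniform continuity there
is $\gamma\in(0,1/20)$ such that for all $p$ we have $(1+\gamma)u_0^2T_0\le1$
and
$$
\sqrt{1-u_0^2T_0}\ge g(p)-\kappa T_0,\qquad
\frac p{\sqrt{p^2+(1+\gamma)T_0}}\ge g(p)-\kappa I_0.
$$

If $I\le I_0$, that is, $T\le T_0$, take $u=u_0$. The inequality
$\varphi(J)\ge g(p)-\kappa J$ holds at $J=0$ and $J=T_0$. By concavity it
holds on $[0,T_0]$, and~\eqref{adm} follows.

If $I\ge I_0$, take $u=(p^2+(1+\gamma)T)^{-1/2}$. Then
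$\varphi(0)=\varphi(T)=up$, and we need $up\ge g(p)-\kappa I$. This is true at
$I=I_0$. Since $p(p^2+Y)^{-3/2}\le2/(3\sqrt3\,Y)$ for $Y>0$, the derivative of
$up$ in $I$ is at least $-(1+\gamma)/(3\sqrt3\,T)>-0.64>-\kappa$. So it is true
for all $I\ge I_0$. In both cases $u\ge(2I+2)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fixed}]
For an arbitrary $u$ in the cube $[(m+2)^{-1/2},2]^m$ define $p_t\in[0,1]$ by
$$
p_t+\frac\gamma2p_t(1-p_t)=\frac1n\sum_{i\in\Delta_t}P_{ii}.
$$
The left side is an increasing bijection of $[0,1]$. As $\tr P=nV$, the
identity in (i) holds.

If $p_t=0$, let $\xi_t=0$. If $p_t=1$, let $\xi_t$ be uniform on $\pm e_i$,
$i\in\Delta_t$. Otherwise choose $i\in\Delta_t$ with probability proportional
to $(P_{ii}-p_t)_+$ and put $\xi_t=\pm\sqrt{p_t/P_{ii}}\,e_i$ with a random
sign. The normalizing sum is at least $n\gamma j_t/2$. So for $P_{ii}>p_t$
$$
\E\,\xi_t(i)^2\le\frac{p_t(1-p_t/P_{ii})}{n\gamma j_t/2}\le\frac2{\gamma n}.
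$$
The covariance matrix of $\xi_t$ is diagonal, which gives (i). In all cases
$|P\xi_t|^2=\langle P\xi_t,\xi_t\rangle=p_t$. Since $|\xi_t|\le1$, it follows
that $|(P\xi_t)[t]|\ge p_t$, and we get (ii).

The numbers $p_t$ depend continuously on $u$. So do the numbers
$\E a_s(\xi_t)$: this is clear where $0<p_t<1$, and at other points it follows
from $0\le\E a_s(\xi_t)\le j_t$. Assign to $u$ the set of all $u'$ in the cube
such that each $u_s'$ is admissible for $(p_s(u),I_s(u))$. This set is
nonempty by Lemma~\ref{scalar}, as $I_s\le m/4$. It is convex, since the left
side of~\eqref{adm} is concave in $u$. The correspondence has a closed graph.
By Kakutani's theorem it has a fixed point, and that point satisfies (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Start with the weights $y_l=1/|\mathcal L_t|$, $l\in\mathcal L_t$. Suppose
that the set $\mathcal F=\{l\colon0<y_l<1\}$ is nonempty and meets $m'$ of the
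sets $\mathcal L_t$. Call $s$ active if
$\sum_{l\in\mathcal F}a_{l,s}(1-y_l)>1/4$. Since
$\sum_{l\in\mathcal F}(1-y_l)=|\mathcal F|-m'>0$, there are fewer than
$|\mathcal F|-m'$ active indices. So some nonzero direction supported in
$\mathcal F$ preserves all sums $\sum_{l\in\mathcal L_t}y_l$, and also the sums
$\sum_la_{l,s}y_l$ for active $s$. Move in this direction or in the opposite
one, so that $\sum_lc_ly_l$ does not increase, until one more weight becomes
$0$ or $1$. Repeat until $\mathcal F$ is empty. The sum $\sum_la_{l,s}y_l$
keeps its initial value until $s$ is inactive for the first time. After that
it can grow by at most $1/4$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{expo}]
Put $\mu=1/(18\lambda^2)$ and $\beta(\lambda)=2\mu/\cosh(4/\mu)$. Then
$$
\E e^{\langle y,x_t\rangle}\le e^{\mu|y[t]|^2}\qquad\mbox{for all }y.
$$
For $|y[t]|\ge2/\mu$ this follows from $|x_t|\le2$. For $|y[t]|\le2/\mu$ it
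follows from symmetry and the inequality $\cosh a\le1+\frac12a^2\cosh a$.

Let $A=4\lambda B+2B^2$, so that $|Ay|\le6\lambda|By|$. For
$\Lambda\subset\{1,\ldots,m\}$ put $x_\Lambda=\sum_{t\in\Lambda}x_t$ and
$$
Y_\Lambda=\langle Ax_\Lambda,x_{\Lambda^c}\rangle-2|Bx_\Lambda|^2.
$$
Conditioning on $x_\Lambda$ and using $\mu|Ax_\Lambda|^2\le2|Bx_\Lambda|^2$, we
get $\E e^{Y_\Lambda}\le1$. The average of $Y_\Lambda$ over all $\Lambda$ is
$$
\frac14O(A)-\frac12O(B^2)-\sum_t|Bx_t|^2=\lambda O(B)-\sum_t|Bx_t|^2.
$$
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{beta}]
Put $b=K^2\omega-K\ge K^2\omega/2$. Let $\pi_\omega$ be the law of $K\zeta$,
where $\zeta$ has the beta density
$$
\frac{b(b+1)\cdots(b+K-1)}{(K-1)!}\,\zeta^{K-1}(1-\zeta)^{b-1},\qquad0<\zeta<1.
$$
The three moment relations follow from
$$
\E\zeta=\frac K{K+b},\qquad\E\zeta^2=\frac{K(K+1)}{(K+b)(K+b+1)},\qquad
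\E\zeta^{-1}=\frac{K+b-1}{K-1}.
$$
Also $\E\log(1-\zeta)=-\sum_{i=0}^{K-1}(b+i)^{-1}$. If $b'$ corresponds to
$\omega'$, the inequality $\log a\le a-1$ gives
$$
\KL(\pi_\omega\|\pi_{\omega'})
=\sum_{i=0}^{K-1}\Bigl(\log\frac{b+i}{b'+i}-\frac{b-b'}{b+i}\Bigr)
\le K\frac{(b-b')^2}{bb'}\le4K\frac{(\omega-\omega')^2}{\omega\omega'}.
\qedhere
$$
\end{proof}

\end{document}
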